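\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ri}{ri}

\begin{document}
\title{Systems of Generalized BSDEs with 2-Reflecting Barriers and Stochastic Quadratic Growth: Sharp Conditions for Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

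\begin{abstract}
A scalar backward stochastic differential equation with continuous driver of stochastic quadratic growth can be solved between any two continuous barriers which enclose a continuous semimartingale. We determine how far this remains true for systems. For two equations with a prescribed quadratic growth we find two critical widths, given by explicit integrals. A solution exists as soon as \emph{one} of the two gaps between the barriers is below its critical width, and existence fails when neither is. For $n$ equations we prove that a prescribed componentwise growth gives existence for all barriers if and only if it is triangular. We also find the optimal constant in the condition on the gaps when the driver is only bounded in Euclidean norm. The solutions are adapted to the Brownian filtration. No integrability, Lipschitz, monotonicity or Markov assumption is made.
\end{abstract}

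\noindent\textbf{Key Words:} Reflected backward stochastic differential equation; quadratic system; stochastic quadratic growth; critical width; non-existence.

\medskip
\noindent\textbf{AMS Classification:} 60H10, 60H20.

\section{Introduction}

Linear backward stochastic differential equations (BSDEs) go back to Bismut \cite{Bis}, and the nonlinear theory to Pardoux and Peng \cite{PP}. Kobylanski \cite{Kob} solved the scalar equation with a driver of quadratic growth in $z$. Cvitani\'c and Karatzas \cite{CK} added two reflecting barriers and identified the solution with the value of a Dynkin game. In this paper the unknown $Y$ takes its values in $\R^n$ and each component has its own pair of barriers:
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
(i) & \displaystyle Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s)dA_s+\int_t^TdK_s-\int_t^TZ_sdB_s,\quad t\le T,\\[3mm]
(ii) & L^i_t\le Y^i_t\le U^i_t,\quad t\le T,\ i\le n,\\[1mm]
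(iii) & \displaystyle\int_0^T(Y^i_t-L^i_t)dK^{i+}_t=\int_0^T(U^i_t-Y^i_t)dK^{i-}_t=0,\quad i\le n.
\end{array}\right.
\end{equation}
Such systems appear when several players control the same state process and each of them holds an American or a game option. Quadratic terms come from risk sensitivity and from quadratic costs.

For $n=1$, Essaky and Hassani \cite{EH} proved that (\ref{eq}) has a solution whenever the coefficients are continuous, $|f|\le\eta_t+\frac{C_t}{2}|z|^2$, $g$ is bounded, and a continuous semimartingale lies between the barriers. They need no integrability of the data. Their proof rests on the comparison theorem, which is lost for $n\ge2$.

For which systems is this theorem true? Without barriers, the solvability of quadratic systems is a problem raised by Peng \cite{Peng}, and Frei and dos Reis \cite{FdR} showed that two equations with bounded data may have no solution. In their example one component is forced to be infinite, which barriers prevent. One may therefore hope that two barriers always restore existence. The closest results known to us are the following.

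\medskip
$\bullet$ Reflected systems are solvable when the driver is Lipschitz (Gegout-Petit and Pardoux \cite{GP} for a fixed convex set, Karatzas and Li \cite{KL} for componentwise obstacles), or Markovian with linear growth \cite{KL}.

$\bullet$ Non-reflected quadratic systems are solvable for small data (Tevzadze \cite{Tev}). They are also solvable for diagonal or triangular drivers, under local Lipschitz conditions and a priori bounds (Hu and Tang \cite{HT}, Jackson and \v{Z}itkovi\'c \cite{JZ}; see Fan, Hu and Tang \cite{FHT} for recent results and references).

$\bullet$ In the Markovian case they are solvable under an a priori bound and the structure condition of Bensoussan and Frehse \cite{BF} (Xing and \v{Z}itkovi\'c \cite{XZ}).

$\bullet$ For a two-parameter family of non-reflected systems of two equations, Wang \cite{Wang} recently obtained existence for all bounded terminal values, and showed that uniqueness can fail.

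\medskip
Our objective is to give conditions which are both necessary and sufficient. We prescribe the quadratic part of the growth of $f$ and ask whether \emph{every} equation with this growth has a solution. Write $z^j$ for the $j$-th row of $z$. Suppose first that, up to terms of lower order,
\begin{equation}\label{q}
|f^i(t,y,z)|\le C_t\,q_i(|z^1|,\dots,|z^n|),\qquad q_i(x)=\sum_{j,k}\theta^i_{jk}x_jx_k,\quad\theta^i_{jk}\ge0 .
\end{equation}

Firstly, we settle the case of two equations (Theorem \ref{two}). Put
\begin{equation}\label{W}
W_1=\int_0^\infty\frac{dp}{p\,q_1(1,p)+q_2(1,p)},\qquad
W_2=\int_0^\infty\frac{p\,dp}{p\,q_1(1,p)+q_2(1,p)} .
\end{equation}
A solution exists if, at each time,
$$C_t(U^1_t-L^1_t)<W_1\qquad\mbox{or}\qquad C_t(U^2_t-L^2_t)<W_2 .$$
The other gap is unrestricted. For all constant barriers which violate this condition with $C=1$, there is an equation with no solution.

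Secondly, for any $n$, the growth (\ref{q}) gives existence for all barriers if and only if the coefficients $\theta^i_{jk}$ are triangular after a permutation (Theorem \ref{tri}). Triangular structures have long served as sufficient conditions. Here such a structure is also necessary.

Thirdly, suppose that the bound of \cite{EH} is kept as it stands, $|f|\le\eta_t+\frac{C_t}{2}|z|^2$, with Euclidean norms. Then a solution exists if at each time
$$C_t^2\sum_{i\ne j}(U^i_t-L^i_t)^2<4\qquad\mbox{for some }j,$$
and the constant $4$ is optimal for every $n\ge2$ (Theorem \ref{euc}). For $n=1$ the sum is empty, which is why no condition is seen in the scalar case.

The obstruction is the same in the three theorems. It is a closed curve, lying between the barriers, whose acceleration is permitted by the growth of $f$. The driver and the terminal value can then force $Y$ to travel around this curve infinitely often. The integrals (\ref{W}) are the widths of the smallest such curve. They recall Nagumo's condition \cite{Nag} for second order boundary value problems.

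To prove existence we construct test functions which turn approximate solutions into submartingales, are compatible with the reflection, and separate points. A selection argument replaces the monotone limit of the scalar theory and gives approximations which converge at dyadic times. The test functions then force uniform convergence, and the limit is a solution.

The paper is organized as follows. Section 2 contains the assumptions and the test functions. Section 3 proves a general existence theorem. Section 4 gives the counterexamples and the three main results. The appendix treats the approximating equations.

\section{Problem formulation, assumptions and test functions}

\subsection{Assumptions and remarks}

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$, $d\ge1$, with augmented natural filtration $(\F_t)$. All processes are progressively measurable. Norms are Euclidean, and $|V|_t$ is the total variation of $V$ on $[0,t]$. A \emph{box} is a product $Q=\prod_iQ^i$ of compact intervals, which may be single points. Its relative interior is $\ri Q$. The data are:

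\medskip
$\bullet$ continuous $\R^n$-valued processes $L,U$ with $L^i\le U^i$, which define the box $Q_t=\prod_i[L^i_t,U^i_t]$;

$\bullet$ an $\F_T$-measurable $\xi\in Q_T$, and a continuous nondecreasing process $A$ with $A_0=0$;

$\bullet$ $\R^n$-valued coefficients $f(t,\omega,y,z)$ and $g(t,\omega,y)$, continuous in $(y,z)\in\R^n\times\R^{n\times d}$.

\begin{definition}
A \emph{solution} is a triple $(Y,Z,K)$ satisfying (\ref{eq}), where $Y$ is continuous, $\int_0^T|Z_s|^2ds<\infty$ a.s., $K$ is continuous with finite variation, and $dK^i=dK^{i+}-dK^{i-}$ is the Jordan decomposition.
\end{definition}

Condition $(iii)$ says that $K^i$ is nonincreasing on every interval where $Y^i>L^i$, and nondecreasing on every interval where $Y^i<U^i$. In particular
\begin{equation}\label{mono}
(Y_t-Y'_t)\cdot dK_t\le0\qquad\mbox{for every process }Y'\mbox{ with }Y'_t\in Q_t .
\end{equation}

The growth of $f$ is described by a set $F(z)\subset\R^n$, which is always one of
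$$F_\theta(z)=\{\mu:\ |\mu^i|\le q_i(|z^1|,\dots,|z^n|)\mbox{ for all }i\},\qquad F_{\rm e}(z)=\{\mu:\ |\mu|\le\tfrac12|z|^2\},$$
with $q_i$ as in (\ref{q}). This set is compact, convex, contains $0$, and $F(\lambda z)=\lambda^2F(z)$. For some constant $c_F$,
\begin{equation}\label{shift}
\dist(\mu,F(z))\le c_F|z'|(|z|+|z'|)\qquad\mbox{for all }\mu\in F(z+z').
\end{equation}
We shall use the following assumptions.

\medskip
\noindent\textbf{(A.1)} There are a continuous process $C\ge0$ and, for each $\varepsilon>0$, a process $\eta^\varepsilon\ge0$ with $\int_0^T\eta^\varepsilon_tdt<\infty$ a.s., such that
$$\dist\big(f(t,y,z),\,C_tF(z)\big)\le\eta^\varepsilon_t+\varepsilon|z|^2\qquad\mbox{for all }y\in Q_t,\ z\in\R^{n\times d}.$$

\noindent\textbf{(A.2)} $|g(t,y)|\le1$ for all $y\in Q_t$.

\medskip
\noindent\textbf{(A.3)} There is a continuous semimartingale $S$ with $S_t\in Q_t$ for all $t$.

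\begin{remark}\label{red}
\begin{enumerate}
\item Assumption (A.1) allows arbitrary coupling through terms of subquadratic growth in $z$.
\item Assumption (A.3) is necessary, since one can take $S=Y$.
\item We may suppose that $S=0$. Indeed, write $S=S_0+V+\int\alpha\,dB$ and take $(Y-S,Z-\alpha)$ as the unknown. The new driver $f(t,y+S_t,z+\alpha_t)$ satisfies (A.1) with the same $C$, by (\ref{shift}) and Young's inequality. The term $g\,dA+dV$ has the form $\tilde g\,d\tilde A$ with $\tilde A=A+|V|$ and $|\tilde g|\le1$. An additional finite variation term $dR$, as in \cite{EH}, is absorbed in the same way.
\end{enumerate}
\end{remark}

The last assumption links the growth to the barriers. We call $\theta$ \emph{triangular} if, after a permutation of $\{1,\dots,n\}$, we have $\theta^i_{jk}=0$ whenever $j>i$ and $k>i$.

\begin{definition}
An \emph{$F$-oval} is a convex body $O\subset\R^n$ with $C^2$ boundary, symmetric with respect to each coordinate hyperplane, with the following property. At each boundary point, with outer unit normal $\nu$, the second fundamental form ${\rm II}$ is positive definite, and
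\begin{equation}\label{oval}
\frac12\sum_{l=1}^d{\rm II}(z_l,z_l)\ge\nu\cdot\mu
\end{equation}
whenever the columns $z_l$ of $z$ are orthogonal to $\nu$ and $\mu\in F(z)$.
\end{definition}

For instance, the unit ball is an $F_{\rm e}$-oval.

\begin{definition}
Let $Q$ be a box with centre $o$ and let $C\ge0$. The pair $(Q,C)$ is \emph{subcritical} if one of the following holds.
\begin{itemize}
\item[(T)] $F=F_\theta$ and $\theta$ is triangular.
\item[(O)] There are an $F$-oval $O$, an index $j$ and $\lambda>0$ with $\lambda C<1$, such that the projection of $Q-o$ along the $j$-th axis lies in the interior of the projection of $\lambda O$.
\end{itemize}
\end{definition}

\noindent\textbf{(A.4)} Almost surely, $(Q_t,C_t)$ is subcritical for every $t\in[0,T]$.

\subsection{Test functions}

For a $C^2$ function $\varphi$ put $D\varphi\,z=\sum_i\partial_i\varphi\,z^i$ and
$$\LL\varphi(y;z,\mu)=\frac12\sum_{i,j}\partial_{ij}\varphi(y)\,z^i\cdot z^j-D\varphi(y)\cdot\mu .$$
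Thus $\LL(H\circ\varphi)=H'(\varphi)\LL\varphi+\frac12H''(\varphi)|D\varphi\,z|^2$.

\begin{definition}
A \emph{frame} $(\Gamma,I,J)$ consists of a rational $\Gamma>0$ and two boxes $I\subset J$ with rational vertices. A \emph{test function} for this frame is a function $\varphi$, of class $C^2$ near $J$, such that for all $y\in J$:
\begin{itemize}
\item[(a)] $\LL\varphi(y;z,\mu)\ge|z|^2$ for all $z$ and all $\mu\in\Gamma F(z)$;
\item[(b)] $\partial_i\varphi(y)\ge0$ if $y^i\ge\max I^i$, and $\partial_i\varphi(y)\le0$ if $y^i\le\min I^i$.
\end{itemize}
\end{definition}

Property (a) is the Lyapunov property of \cite{XZ}. Property (b) gives the reflection the right sign. We need enough test functions to separate points, as convex functions do in Kendall's work on martingales in manifolds \cite{Ken}.

\begin{proposition}\label{sep}
Let $(Q,C)$ be subcritical, with $0\in Q$, and let $a,b\in Q$. Then there is a frame with $\Gamma>C$, $I\subset\ri Q$ and $Q\subset{\rm int}\,J$ which has a test function $\varphi$. If $a\ne b$, they can be chosen so that $\varphi(a)>\varphi(b)$.
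\end{proposition}

\begin{proof}
The degenerate sides of $Q$ are equal to $\{0\}$. Hence every finite subset of $\ri Q$ lies in a rational box $I\subset\ri Q$.

\medskip
\emph{Case} (T). We use the iterated exponentials of \cite{BF,XZ}. Fix any $\Gamma$ and $J$ as in the statement. For some $M$, every $\mu\in\Gamma F(z)$ satisfies $|\mu^i|\le M|z|\sum_{j\le i}|z^j|$. Define
$$\beta_i=\cosh(\lambda_iy^i),\qquad h_{n+1}=0,\qquad h_i=\exp(\beta_i+h_{i+1}),\qquad\pi_i=h_1\cdots h_i,$$
and $\zeta_i=D(\beta_i+h_{i+1})\,z$, $\zeta_{n+1}=0$. Then $\LL h_1=\sum_i\pi_i(\LL\beta_i+\frac12|\zeta_i|^2)$, and
$$\LL\beta_i\ge\tfrac12\lambda_i^2|z^i|^2-M|z||D\beta_i\,z|-M\lambda_i\beta_i|z|\sum_{j<i}|z^j| .$$
Since $D\beta_i\,z=\zeta_i-h_{i+1}\zeta_{i+1}$, we have
$$M|z|\sum_i\pi_i|D\beta_i\,z|\le2M|z|\sum_i\pi_i|\zeta_i|\le\sum_i\pi_i\big(\tfrac12|\zeta_i|^2+2M^2|z|^2\big).$$
One more use of Young's inequality gives
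$$\LL h_1\ge\sum_j\pi_j|z^j|^2\Big[\frac{\lambda_j^2}{2}-(2M^2+1)\sum_i\frac{\pi_i}{\pi_j}-nM^2\sum_{i>j}\frac{\pi_i}{\pi_j}\lambda_i^2\beta_i^2\Big].$$
For $i\le j$ we have $\pi_i/\pi_j\le1$. For $i>j$ this ratio involves only $\lambda_{j+1},\dots,\lambda_n$. So we can choose $\lambda_n,\dots,\lambda_1$, in this order, to make each bracket at least $1$ on the bounded set $J-J$. The derivative $\partial_ih_1$ has the sign of $y^i$, and $h_1$ has a strict minimum at $0$. Therefore $\varphi=h_1(\cdot-c)$ works, if $c\in\ri Q$ is close enough to $b$ and $I$ contains $c$.

\medskip
\emph{Case} (O). The level sets of $\varphi$ will be modelled on ovals which grow from a point near $b$, and then on the two caps of the largest oval, moved along the $j$-th axis.

Suppose $j=n$ and write $y=(x,v)$, $o=(o_x,o_v)$. Choose $\Gamma>C$ with $\lambda\Gamma<1$. Choose $J$ so close to $Q$ that the projection of $J-o$ still lies in the interior of the projection of $O'=\lambda O$. Over this interior, $O'$ is given by $|v|\le\rho(x)$, with $\rho$ positive and $C^2$. Put $\delta=\frac12\min_{y\in J}\rho(x-o_x)$.

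We shall use the following observation twice. Let $w$ be $C^2$ near a compact set. Suppose that on this set its level surfaces are pieces of translates of $\partial O'$, with $Dw\ne0$ pointing outwards. By (\ref{oval}) and $\lambda\Gamma<1$, we have $\LL w>0$ whenever $z\ne0$, $Dw\,z=0$ and $\mu\in\Gamma F(z)$. By homogeneity and compactness there are $p_0,\delta_0>0$ such that, on this compact set,
\begin{equation}\label{fins}
\LL w+p_0|Dw\,z|^2\ge\delta_0|z|^2\qquad\mbox{for all }z\mbox{ and all }\mu\in\Gamma F(z).
\end{equation}

For $c=(c_x,c_v)\in Q$ let $\hat o=(o_x,c_v)$. The point $c$ is interior to $\hat o+O'$. Define
$$N(y)=\inf\{s>0:\ y\in c+s(\hat o-c)+sO'\},\qquad w(y)=|v-c_v|-\rho(x-o_x)+\delta .$$
The function $N$ is $C^2$ away from $c$, homogeneous of degree one in $y-c$, and depends continuously on $c$. Fix $c\in\ri Q$ so close to $b$ that $|b-c|<\delta$, which gives $w(b)<0$. If $a\ne b$, we also require $N(b)<N(a)$ and $|b-c|<|a-c|$. Let $I$ contain $c$ and $o$, and hence $\hat o$.

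Apply (\ref{fins}) to $N$ on $\{N=1\}$, and to $w$ on $J\cap\{w\ge0\}$, where $v\ne c_v$. If $0<N(y)\le1$ and $\bar y=c+(y-c)/N(y)$, then
$$N(y)\,\LL N(y;z,\mu)=\LL N(\bar y;z,N(y)\mu),\qquad DN(y)=DN(\bar y),\qquad N(y)\mu\in\Gamma F(z).$$
So, for $p\ge3$ large enough,
$$\LL N^p\ge p\delta_0N^{p-2}|z|^2\ \mbox{ on }\{N\le1\},\qquad\LL(w^+)^p\ge p\delta_0(w^+)^{p-1}|z|^2\ \mbox{ on }J .$$
On $J\cap\{N\ge1\}$ we have $w\ge\delta$. Hence $w\ge\delta/2$ on $J\cap\{N\ge s_1\}$ for some $s_1\in(0,1)$. Let $H$ be $C^2$ and nondecreasing, equal to $s^p$ on $[0,s_1]$ and constant on $[1,\infty)$. For $M$ large, the function $\Phi=H(N)+M(w^+)^p$ satisfies $\LL\Phi\ge|z|^2$ on $J\cap\{N\ge s_1\}$, and $\LL\Phi\ge p\delta_0N^{p-2}|z|^2$ on the rest of $J$. Moreover $\LL|y-c|^2=|z|^2-2(y-c)\cdot\mu$ is at least $\frac12|z|^2$ near $c$, and is bounded by a multiple of $|z|^2$ on $J$. Therefore, for small $\varepsilon>0$, a positive multiple $\varphi$ of
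$$H(N)+M(w^+)^p+\varepsilon|y-c|^2$$
has property (a). If $a\ne b$, then $\varphi(a)>\varphi(b)$ by the choice of $c$.

It remains to check (b). By symmetry and convexity, the $i$-th component of the outer normal of $O$ at $y$ is $\ge0$ if $y^i\ge0$, and $\le0$ if $y^i\le0$. For $s\le1$, the set $\{N=s\}$ is the boundary of a copy of $sO'$ centred at $c+s(\hat o-c)\in I$. So $H(N)$ satisfies (b). The other two terms satisfy (b) because $\hat o$ and $c$ belong to $I$.
\end{proof}

\section{Existence of a solution}

In this section (A.1)--(A.4) hold. By Remark \ref{red} we suppose that $0\in Q_t$ for all $t$.

\subsection{Approximations}

Let $\tau_k=\inf\{t:|L_t|+|U_t|+C_t+A_t\ge k\}\wedge T$. Almost surely $\tau_k=T$ for large $k$. Let $\Pi_t$ be the projection on $Q_t$, and let $\varrho_k$ be a smooth probability density on $\R^n\times\R^{n\times d}$ supported in the ball of radius $1/k$. Put $\chi(z)=(2-|z|)^+\wedge1$ and
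\begin{align*}
f_k(t,y,z)&=1_{\{t\le\tau_k,\ \eta^1_t\le k\}}\,\chi(z/k)\int f(t,\Pi_t(y+y'),z+z')\varrho_k(y',z')dy'dz',\\
g_k(t,y)&=1_{\{t\le\tau_k\}}\int g(t,\Pi_t(y+y'))\varrho_k(y',z')dy'dz' .
\end{align*}
For each $k$ these functions are bounded and Lipschitz in $(y,z)$, uniformly in $(t,\omega)$. For fixed $(t,\omega)$ they converge to $f$ and $g$, locally uniformly on $Q_t\times\R^{n\times d}$. By (\ref{shift}) and the convexity of $F(z)$, they satisfy (A.1) and (A.2) with the same $C$ and with processes $\eta^\varepsilon$ that do not depend on $k$. From now on $\eta^\varepsilon$ denotes these processes.

\begin{definition}
An \emph{$m$-approximation} on $[s,T]$ is a solution of (\ref{eq}) on $[s,T]$ in which $f(t,\cdot)$ and $g(t,\cdot)$ are replaced by $f_{\kappa_t}(t,\cdot)$ and $g_{\kappa_t}(t,\cdot)$, for some integer valued process $\kappa\ge m$.
\end{definition}

Two operations preserve this class. Countably many $m$-approximations on $[s,T]$ can be pasted along an $\F_s$-measurable partition of $\Omega$. And an $m$-approximation on $[s,T]$ can be extended to $[0,T]$, by Proposition \ref{lip} in the appendix.

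\subsection{Selection of a sequence which converges at dyadic times}

Let $D_j=\{kT2^{-j}:0\le k\le2^j\}$ and $D=\bigcup_jD_j$.

\begin{proposition}\label{select}
There are $m$-approximations $(Y^m,Z^m,K^m)$ on $[0,T]$, $m\ge1$, such that $Y^m_t$ converges in probability for every $t\in D$.
\end{proposition}

The only compactness we use is the following lemma on random subsequences (see \cite{KS,FS}). If $(y_j)$ is an almost surely bounded sequence of $\F_s$-measurable random vectors, there are $\F_s$-measurable integers $j_1<j_2<\cdots$ such that $y_{j_i}$ converges almost surely. Extracting at time $s$ changes the approximations before $s$, so a diagonal argument is not available. We work with sets of values instead. Sets of attainable values are also used, in a different way, in \cite{Wang}.

Let $\X_t$ be the set of $\F_t$-measurable random vectors with values in $Q_t$, with the distance $\E(1\wedge|x-x'|)$. It is complete and separable. The letter $\pi$ denotes a finite subset of $D$ containing $T$, and $\X_\pi=\prod_{t\in\pi}\X_t$ carries the sum of the distances. A \emph{tower} is a family $\A=(\A_\pi)$ of sets $\A_\pi\subset\X_\pi$ such that:
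\begin{itemize}
\item[(1)] $\A_{\{T\}}=\{\xi\}$;
\item[(2)] if $\pi\subset\pi'$, restriction maps $\A_{\pi'}$ into $\A_\pi$;
\item[(3)] $\A_\pi$ is stable under pasting along countable $\F_{\min\pi}$-measurable partitions;
\item[(4)] if $s\in D$ and $s<\min\pi$, every element of $\A_\pi$ extends to an element of $\A_{\pi\cup\{s\}}$.
\end{itemize}
By (1) and (4), no $\A_\pi$ is empty. A tower is \emph{closed} if all the $\A_\pi$ are closed.

\begin{lemma}\label{tower}
If $\A^1\supset\A^2\supset\cdots$ are towers, then $\A^\infty_\pi=\bigcap_j\overline{\A^j_\pi}$ defines a closed tower.
\end{lemma}

\begin{proof}
Properties (1)--(3) pass to closures and intersections. For (4), let $x\in\A^\infty_\pi$. Choose $x^j\in\A^j_\pi$ within $2^{-j}$ of $x$, so that $x^j\to x$ a.s. Extend $x^j$ to $(y_j,x^j)\in\A^j_{\pi\cup\{s\}}$, and take $\F_s$-measurable indices $j_i\ge i$ such that $y_{j_i}\to y$ a.s. By (3), $(y_{j_i},x^{j_i})\in\A^i_{\pi\cup\{s\}}$. This sequence converges to $(y,x)$, which therefore lies in $\A^\infty_{\pi\cup\{s\}}$.
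\end{proof}

\begin{proof}[Proof of Proposition \ref{select}]
Let $\A^m_\pi$ be the set of all $(Y_t)_{t\in\pi}$, where $Y$ comes from an $m$-approximation on $[\min\pi,T]$. These sets form a decreasing sequence of towers. Let $\A^\infty$ be the closed tower given by Lemma \ref{tower}.

There are countably many $\pi$ and each $\X_\pi$ is separable. So the intersection of a chain of closed towers is the intersection of a decreasing sequence taken from the chain, and it is a closed tower by Lemma \ref{tower}. By Zorn's lemma there is a minimal closed tower $\A\subset\A^\infty$.

Let $\B^j_\pi$ be the set of restrictions to $\pi$ of the elements of $\A_{\pi\cup(D_j\cap[\min\pi,T])}$. Each $\B^j$ is a tower. Indeed, (1)--(3) are inherited from $\A$, and (4) follows by adding the new times one by one in decreasing order. The towers $\B^j$ decrease and are contained in $\A$. By Lemma \ref{tower} and minimality, $\B^j_\pi$ is dense in $\A_\pi$ for all $j$ and $\pi$. In particular, the restriction map $\A_{D_{m+1}}\to\A_{D_m}$ has dense range.

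We conclude by the Mittag-Leffler argument. Choose successively $x^m\in\A_{D_m}$ such that the restriction of $x^{m+1}$ is within $2^{-m}$ of $x^m$. For each $t\in D$, the sequence $(x^m_t)$ is Cauchy. Since $\A\subset\A^\infty$, there is an $m$-approximation whose values on $D_m$ are within $2^{-m}$ of $x^m$.
\end{proof}

\subsection{Passage to the limit}

Let $(Y^m,Z^m,K^m)$ be given by Proposition \ref{select}. For each frame, fix a countable set of test functions which is dense among all its test functions, for the uniform norm on $J$. A \emph{patch} consists of a frame $(\Gamma,I,J)$, one of these functions $\varphi$, a time $s\in D$ and an integer $\ell\geq1$. There are countably many patches. For a given patch put
$$M=1+\max_J(|\varphi|+|D\varphi|),\qquad\varepsilon=\frac1{2M},\qquad\Lambda_t=M\Big(\int_0^t\eta^\varepsilon_rdr+A_t\Big),$$
$$\sigma=\inf\{r\in[s,T]:\ I\not\subset Q_r,\mbox{ or }Q_r\not\subset J,\mbox{ or }C_r>\Gamma,\mbox{ or }\Lambda_r>\ell\},\qquad\inf\emptyset=\infty .$$
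For a given $\omega$, the patch \emph{covers} a time $r$ if $[s,\sigma)$ contains a neighbourhood of $r$ in $[0,T]$. Proposition \ref{sep} and the continuity of $L,U,C$ give, for almost every $\omega$:
\begin{equation}\label{cover}
\begin{array}{l}\mbox{every }r\in[0,T]\mbox{ is covered by a patch, and for }a\ne b\mbox{ in }Q_r\\
\mbox{this patch can be chosen with }\varphi(a)>\varphi(b).\end{array}
\end{equation}
Here a degenerate side of $Q_r$ causes no difficulty. The corresponding side of $I$ is $\{0\}$, which lies between the barriers at all times.

On $[s,\sigma)$ we have $D\varphi(Y^m)\cdot dK^m\le0$, by property (b). It\^o's formula, property (a), (A.1) and (A.2) then give, on this interval,
\begin{equation}\label{ito}
d\big(\varphi(Y^m_r)+\Lambda_r\big)\ge\tfrac12|Z^m_r|^2dr+D\varphi(Y^m_r)Z^m_r\,dB_r .
\end{equation}
Consequently the process
$$X^m_r=\big(\varphi(Y^m_r)+\Lambda_r\big)1_{\{r<\sigma\}}+(M+\ell)1_{\{r\ge\sigma\}},\qquad r\in[s,T],$$
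whose only possible jump is upwards, is a bounded submartingale.

\begin{lemma}\label{tight}
Let $G^m=\int f_\kappa(t,Y^m,Z^m)dt+\int g_\kappa(t,Y^m)dA$ be the driver term of the $m$-th approximation. The sequences $\int_0^T|Z^m_t|^2dt$, $|G^m|_T$ and $|K^m|_T$ are bounded in probability.
\end{lemma}

\begin{proof}
By (\ref{ito}) and localization, $\E\int_s^{\sigma\wedge T}|Z^m_r|^2dr\le2(2M+\ell)$ for each patch. Enumerate the patches. By (\ref{cover}) and the compactness of $[0,T]$, the probability that the first $k$ intervals $[s,\sigma)$ cover $[0,T]$ tends to $1$. This proves the first assertion. The second follows from (A.1) and (A.2).

For the third, fix $m$ and $i$, and write the $i$-th equation as $dy=-dG-dk+d\mathsf m$, where $\mathsf m$ is the stochastic integral. By Tanaka's formula there are nondecreasing processes $a^\pm$ with
$$dy^+=1_{\{y>0\}}dy+da^+,\qquad dy^-=-1_{\{y<0\}}dy+da^- .$$
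Subtracting gives $1_{\{y=0\}}dy=da^+-da^-$. This has no martingale part, so
$$1_{\{y=0\}}|dk|\le|dG|+da^++da^- .$$
Since $L^i\le0\le U^i$, we have $-\sgn(y)dk=1_{\{y\ne0\}}|dk|$, with $\sgn0=0$. Adding the two formulas therefore gives
$$d|y|=\sgn(y)(d\mathsf m-dG)+1_{\{y\ne0\}}|dk|+da^++da^- .$$
Hence $|k|_T\le|\xi^i|+2|G|_T+|\int_0^T\sgn(y)d\mathsf m|$, which is bounded in probability.
\end{proof}

\begin{proposition}\label{unif}
Along a subsequence, $Y^m$ converges uniformly on $[0,T]$, almost surely.
\end{proposition}

\begin{proof}
For $t\in D$ let $x_t$ be the limit of $Y^m_t$. For each patch and each $t\in D\cap[s,T]$, let $X_t$ be the limit of $X^m_t$, and let $\mathsf M^t_r$ be the continuous version of $\E[X_t|\F_r]$. By Doob's inequality we can pass to a subsequence along which, almost surely, $Y^m_t\to x_t$ and $\E[X^m_t|\F_r]\to\mathsf M^t_r$ uniformly in $r$, for all patches and all such $t$.

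The process $X$ is a bounded submartingale on $D\cap[s,T]$, so it has right limits $X_{r+}$ on $[s,T)$. Let $t_j(r)$ be the first point of $D_j$ greater than $r$. We claim that almost surely
\begin{equation}\label{opt}
\limsup_j\mathsf M^{t_j(r)}_r=X_{r+}\qquad\mbox{for all }r\in[s,T).
\end{equation}
Both sides are optional processes. At a stopping time $\tau$, on $\{s\le\tau<T\}$, we have $\mathsf M^{t_j(\tau)}_\tau=\E[X_{t_j(\tau)}|\F_\tau]\to X_{\tau+}$ by bounded convergence. The optional section theorem gives (\ref{opt}).

Now fix $\omega$ outside the null sets above, and $r\in[0,T]$. Let $b\in Q_r$ be a cluster point of $(x_{t_j(r)})_j$ if $r<T$, and $b=\xi$ if $r=T$. Suppose that, along some subsequence, $r_m\to r$ and $Y^m_{r_m}\to a\ne b$. Then $a\in Q_r$. Take a patch which covers $r$, with $\varphi(a)>\varphi(b)$. Let $t\in D$ with $t>r$, or $t=T$ if $r=T$. The inequality $X^m_u\le\E[X^m_t|\F_u]$ holds for all $u\in[s,t]$ at once, by right continuity. Hence
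$$\varphi(a)+\Lambda_r=\lim_mX^m_{r_m}\le\mathsf M^t_r .$$
If $r=T$, the right side is $\varphi(b)+\Lambda_T$. If $r<T$, take $t=t_j(r)$ and use (\ref{opt}) to bound the left side by $X_{r+}=\varphi(b)+\Lambda_r$. In both cases $\varphi(a)\le\varphi(b)$, a contradiction.

So for each $r$ there is a point $b$ such that $Y^m_{r_m}\to b$ whenever $r_m\to r$. On a compact interval, this implies uniform convergence to a continuous limit.
\end{proof}

\begin{theorem}\label{exist}
Under assumptions {\rm(A.1)--(A.4)}, Equation (\ref{eq}) has a solution.
\end{theorem}

\begin{proof}
Let $Y$ be the limit in Proposition \ref{unif}. It\^o's formula for $|Y^m-Y^l|^2$ and (\ref{mono}) give
$$\int_0^T|Z^m-Z^l|^2dt\le2\sup_t|Y^m_t-Y^l_t|\big(|G^m|_T+|G^l|_T\big)+2\Big|\int_0^T(Y^m-Y^l)\cdot(Z^m-Z^l)dB\Big| .$$
By Lemma \ref{tight}, the first term on the right and the bracket of the stochastic integral tend to $0$ in probability. So $Z^m$ converges to some $Z$ in $L^2[0,T]$, in probability, and almost surely along a subsequence.

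For almost every $\omega$, the drivers $f_\kappa(t,Y^m,Z^m)$ then converge to $f(t,Y,Z)$ in measure on $[0,T]$. They are uniformly integrable by (A.1), so they converge in $L^1[0,T]$. The $dA$ terms converge by bounded convergence, and the stochastic integrals converge uniformly in probability. By the equation, $K^m-K^m_0$ converges uniformly, almost surely along a further subsequence, to a continuous adapted process $K$. Thus $(i)$ and $(ii)$ hold.

By Lemma \ref{tight} and Fatou's lemma, $|K|_T\le\liminf_m|K^m|_T<\infty$ a.s. On a compact interval where $Y^i>L^i$, we have $Y^{m,i}>L^i$ for large $m$. So $K^{m,i}$ is nonincreasing there, and so is $K^i$. The upper barrier is treated in the same way. This proves $(iii)$.
\end{proof}

\section{Non-existence and main results}

\subsection{Closed curves between the barriers}

We say that a box $Q$ \emph{fails for $F$} if there are $\xi\in Q$ and a driver $f(t,\omega,z)$, independent of $y$ and continuous in $z$, with $f(t,\omega,z)\in F(z)$, such that (\ref{eq}) has no solution for $Q_t\equiv Q$ and $g=0$. Such data satisfy (A.1)--(A.3) with $C=1$ and $\eta^\varepsilon=0$.

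Heinz's example $(\cos mx,\sin mx)$, recalled in \cite{XZ}, shows that a closed curve destroys gradient estimates for quadratic systems. We show that it also destroys existence. A vector of $\R^n$ is identified with the $n\times d$ matrix which has this vector as first column and zeros elsewhere.

\begin{proposition}\label{curve}
Let $\gamma:\R\to Q$ be periodic, non-constant, $C^1$ and piecewise $C^2$, with
\begin{equation}\label{acc}
-\tfrac12\gamma''\in F(\gamma').
\end{equation}
Then $Q$ fails for $F$.
\end{proposition}

\begin{proof}
Let $\ell>0$ be a period of $\gamma$. For $m\ge0$ let $t_m=2^{-m}T$, and on $[t_{m+1},t_m]$ put
$$\Theta^m_t=\int_{t_{m+1}}^t\frac{dB^1_s}{s},\qquad\rho_m=\inf\{t\in[t_{m+1},t_m]:|\Theta^m_t|=\ell\},\qquad\inf\emptyset=\infty .$$
Call $m$ \emph{bad} if $\rho_m=\infty$. The variable $\Theta^m_{t_m}$ is Gaussian with variance $2^m/T$, so $m$ is bad with probability at most $\ell\sqrt T\,2^{-m/2}$. Almost surely there are finitely many bad indices. Hence
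$$\zeta=\min\{t_m:\ m\mbox{ is bad}\}\wedge T$$
is a positive stopping time.

For $t\in[t_{m+1},t_m]$ with $t\le\zeta$ put $Y^*_t=\gamma(\Theta^m_{t\wedge\rho_m})$, and keep $Y^*$ constant after $\zeta$. Since $\gamma(\pm\ell)=\gamma(0)$, this is a continuous adapted process on $(0,T]$, with values in $Q$. For $t\in(t_{m+1},t_m]$ put
$$\varsigma_t=t^{-1}1_{\{t\le\rho_m\wedge\zeta\}},\qquad Z^*_t=\varsigma_t\gamma'(\Theta^m_t),\qquad\mu^*_t=-\tfrac12\varsigma_t^2\gamma''(\Theta^m_t),$$
where $\gamma''$ is the right derivative of $\gamma'$. By It\^o's formula, $dY^*=-\mu^*dt+Z^*dB$ on $(0,T]$. By (\ref{acc}), $\mu^*_t\in F(Z^*_t)$.

Let $\mathsf T_t$ be the projection of $\R^{n\times d}$ on the ball of radius $\|\gamma'\|_\infty/t$. Take $\xi=Y^*_T$, and let $f(t,z)$ be the projection of $\mu^*_t$ on $F(\mathsf T_tz)$, with $f(0,\cdot)=0$. Then
$$f(t,z)\in F(\mathsf T_tz)\subset F(z),\qquad f(t,Z^*_t)=\mu^*_t .$$
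The projection of a fixed point on a centred box or ball is a Lipschitz function of the half-sides or of the radius. So $f(t,\cdot)$ is Lipschitz with constant $c/t$, for a deterministic $c$.

Let $(Y,Z,K)$ be a solution. By (\ref{mono}) and It\^o's formula, $e^{(c/t_m)^2t}|Y_t-Y^*_t|^2$ is a local submartingale on $[t_m,T]$. It is bounded, nonnegative and zero at $T$, so it vanishes. Thus $Y=Y^*$ on $(0,T]$. But $Y^*$ visits every point of the curve during $[t_{m+1},t_m]$, for all large $m$. So $Y$ is not continuous at $0$, a contradiction.
\end{proof}

\subsection{Main results}

\begin{theorem}[Two equations]\label{two}
Let $n=2$ and $F=F_\theta$, and let $W_1,W_2\in(0,\infty]$ be given by (\ref{W}).
\begin{enumerate}
\item Assume {\rm(A.1)--(A.3)}. Suppose that almost surely, for every $t\in[0,T]$,
$$C_t(U^1_t-L^1_t)<W_1\qquad\mbox{or}\qquad C_t(U^2_t-L^2_t)<W_2 .$$
Then (\ref{eq}) has a solution.
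\item Every rectangle $Q^1\times Q^2$ whose sides have lengths at least $W_1$ and $W_2$ respectively fails for $F_\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\theta^2_{11}=0$, the denominator in (\ref{W}) is $O(p)$ at $0$, and $W_1=\infty$. If $\theta^1_{22}=0$, it is $O(p^2)$ at infinity, and $W_2=\infty$. In both cases $\theta$ is triangular. Assertion 1 then follows from Theorem \ref{exist}, and assertion 2 is empty.

Suppose now that $\theta^2_{11}$ and $\theta^1_{22}$ are positive. For an angle $\vartheta$ put $\nu=(\cos\vartheta,\sin\vartheta)$, $\tau=(-\sin\vartheta,\cos\vartheta)$, and
$$\bar q_i(\vartheta)=q_i(|\tau_1|,|\tau_2|),\qquad k(\vartheta)=2\big(|\nu_1|\bar q_1(\vartheta)+|\nu_2|\bar q_2(\vartheta)\big).$$
The function $k$ is continuous, positive, even and $\pi$-periodic. So $\vartheta\mapsto\int_0^\vartheta\tau/k$ is a closed convex curve of class $C^2$, with curvature $k(\vartheta)$ at the point with outer normal $\nu$. After a translation it bounds a set $O$ which is symmetric in both axes. If the columns of $z$ are orthogonal to $\nu$, then $|z^i|=|\tau_i||z|$, and
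$$\max_{\mu\in F_\theta(z)}\nu\cdot\mu=\tfrac12k(\vartheta)|z|^2 .$$
Hence $O$ is an $F_\theta$-oval. Its widths along the two axes are $2\int_0^{\pi/2}\frac{\sin\vartheta}{k}d\vartheta$ and $2\int_0^{\pi/2}\frac{\cos\vartheta}{k}d\vartheta$. With $p=\cot\vartheta$ we have $k=2\sin^3\vartheta\,(p\,q_1(1,p)+q_2(1,p))$, so these widths are $W_1$ and $W_2$. The hypothesis of assertion 1 thus gives (O) at every time, and Theorem \ref{exist} applies.

A rectangle as in assertion 2 contains a translate of $O$. By Proposition \ref{curve} it suffices to parametrize $\partial O$ so that (\ref{acc}) holds. Let $\bar q=(\bar q_1,\bar q_2)$. Run through the quarter $0\le\vartheta\le\pi/2$ with the speed $v(\vartheta)>0$ given by
$$v(0)=1,\qquad\frac{d\log v}{d\vartheta}=-\frac{2\,\bar q\cdot\tau}{k}.$$
Then $\gamma'=v\tau$ and $\vartheta'=kv$. Since $k=2\,\bar q\cdot\nu$ on this quarter,
$$\gamma''=-2v^2(\bar q\cdot\tau)\tau-kv^2\nu=-2v^2\bar q .$$
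So (\ref{acc}) holds. At each end of the quarter the velocity is orthogonal to the axis met there. Reflecting in the axes, and reversing the parameter at each reflection, we obtain a periodic parametrization of $\partial O$. It is $C^1$, piecewise $C^2$, and satisfies (\ref{acc}).
\end{proof}

For example, if $q_1(x)=x_2^2$ and $q_2(x)=x_1^2$, both critical widths are equal to $\int_0^\infty\frac{dp}{1+p^3}=\frac{2\pi}{3\sqrt3}$.

\begin{theorem}[Arbitrary barriers]\label{tri}
Let $n\ge1$ and $F=F_\theta$. The following are equivalent.
\begin{enumerate}
\item $\theta$ is triangular.
\item Equation (\ref{eq}) has a solution for all data satisfying {\rm(A.1)--(A.3)}.
\item No box fails for $F_\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{exist} shows that 1 implies 2, and clearly 2 implies 3.

Suppose that $\theta$ is not triangular. Then there is a nonempty set $\Sigma\subset\{1,\dots,n\}$ such that for every $i\in\Sigma$ there are $j,k\in\Sigma\setminus\{i\}$ with $\theta^i_{jk}>0$. Indeed, otherwise every nonempty set contains an index $i$ without such a pair. Removing these indices one after another from $\{1,\dots,n\}$ would give a triangular order.

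Let $u$ solve
$$u''=-\pi^2n^2\sgn(u)(|u|-1)^+,\qquad u(0)=0,\quad u'(0)=1 .$$
It crosses $[-1,1]$ at unit speed and takes time $1/n$ to turn around at each end. So $u$ is periodic, and $u''=0$, $|u'|=1$ outside the set $E=(1,1+\frac1n)+(2+\frac1n)\mathbb Z$. The translates $E+\frac in$, $1\le i\le n$, are disjoint. Put $\gamma^i(x)=\lambda u(x-\frac in)$ for $i\in\Sigma$, and $\gamma^i=0$ otherwise.

Wherever $(\gamma^i)''\ne0$, all the other components with index in $\Sigma$ have speed $\lambda$. There $q_i\ge\theta^i_{jk}\lambda^2$, while $|(\gamma^i)''|\le\lambda\|u''\|_\infty$. So (\ref{acc}) holds for large $\lambda$. By Proposition \ref{curve}, every box which contains this curve fails.
\end{proof}

\begin{theorem}[Euclidean growth]\label{euc}
Let $n\ge1$ and $F=F_{\rm e}$.
\begin{enumerate}
\item Assume {\rm(A.1)--(A.3)}. Suppose that almost surely, for every $t\in[0,T]$,
$$C_t^2\,\min_j\sum_{i\ne j}(U^i_t-L^i_t)^2<4 .$$
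Then (\ref{eq}) has a solution.
\item Let $Q$ be a box with side lengths $w_1\le\dots\le w_n$, where $w_n\ge2$ or $n=2$. Then $Q$ fails for $F_{\rm e}$ if and only if $\sum_{i<n}w_i^2\ge4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis of assertion 1 is condition (O) for the unit ball, so Theorem \ref{exist} applies. This also gives the ``only if'' part of assertion 2. If $\sum_{i<n}w_i^2\ge4$, then $w_n\ge2$ in both cases. The rectangle spanned by the $n$-th edge of $Q$ and by a diagonal of the face orthogonal to it has both sides of length at least $2$. It contains a circle of radius $1$, whose parametrization by arc length satisfies (\ref{acc}).
\end{proof}

\begin{remark}
\begin{enumerate}
\item The driver $f=(0,|z^1|^2+\frac12|z^2|^2)$ of \cite{FdR} is triangular. So barriers do restore existence in that example, however wide they are.
\item For the circle, the driver in Proposition \ref{curve} can be taken deterministic if it may depend on $y$. Let $Q=[-1,1]^2$, let $\Pi$ be the projection on the unit disc, and put
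$$f(t,y,z)=\tfrac12\Pi(y)\big(|z|\wedge t^{-1}\big)^2 .$$
The same proof gives a terminal value for which there is no solution. If just one of the four barriers is moved inwards, by any amount, there is a solution for every terminal value in the new box.
\item The uniqueness step of Proposition \ref{curve} remains valid in any larger filtration in which $B$ is a Brownian motion, even if an orthogonal martingale is added to the equation. The counterexamples therefore have no weak solutions either.
\item Uniqueness is not claimed. It already fails for the triangular systems of \cite{Wang}, placed between wide barriers. For $n\ge3$, we have not determined exactly which boxes fail for a non-triangular $\theta$, nor which boxes with all sides shorter than $2$ fail for $F_{\rm e}$.
\end{enumerate}
\end{remark}

\appendix
\section{Appendix: existence for the approximating equations}

We use the main theorem of \cite{EH}: if $n=1$, if $|f(t,y,z)|\le\eta_t+\frac{C_t}{2}|z|^2$ for $y\in Q_t$, with $C$ continuous and $\int_0^T\eta_tdt<\infty$ a.s., and if (A.2) and (A.3) hold, then (\ref{eq}) has a solution. We only need it for coefficients which do not depend on $(y,z)$.

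\begin{proposition}\label{lip}
In the setting of Section 3, let $k\ge1$, $s\le T$, and let $\xi'\in Q_s$ be $\F_s$-measurable. Then the reflected system with coefficients $f_k,g_k$ and terminal value $\xi'$ has a solution on $[0,s]$.
\end{proposition}

\begin{proof}
After $\tau=\tau_k\wedge s$ the coefficients vanish. So \cite{EH}, applied to each component, gives a solution $Y^0$ on $[\tau,s]$. It remains to solve the system on $[0,\tau]$ with terminal value $Y^0_\tau$. Stop $L$, $U$ and $A$ at $\tau$. All the data are then bounded.

Put $a_t=t+A_t$ and
$$\|(y,z)\|^2=\E\int_0^\tau e^{\lambda a_t}\big(|y_t|^2da_t+|z_t|^2dt\big).$$
Given $(y,z)$ of finite norm, let $(Y,Z,K)$ solve on $[0,s]$ the $n$ scalar equations with terminal value $Y^0_\tau$ and with the known coefficients $f_k(t,y_t,z_t)$, $g_k(t,y_t)$. By (\ref{mono}), $|Y-Y^0_\tau|^2$ is a bounded submartingale on $[\tau,s]$, so $Y_\tau=Y^0_\tau$. It\^o's formula for $|Y|^2$, with $Y\cdot dK\le0$, shows that $(Y,Z)$ has finite norm.

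Let $c$ be a Lipschitz constant of $f_k$ and $g_k$, and let $\Delta$ denote the difference between two inputs or between their outputs. It\^o's formula for $e^{\lambda a}|\Delta Y|^2$ and (\ref{mono}) give
\begin{align*}
\E\int_0^\tau e^{\lambda a}\big(\lambda|\Delta Y|^2da+|\Delta Z|^2dt\big)&\le2c\,\E\int_0^\tau e^{\lambda a}|\Delta Y|\big(|\Delta y|\,da+|\Delta z|\,dt\big)\\
&\le4c^2\,\E\int_0^\tau e^{\lambda a}|\Delta Y|^2da+\tfrac12\|(\Delta y,\Delta z)\|^2 .
\end{align*}
For $\lambda=4c^2+1$ the map $(y,z)\mapsto(Y,Z)$ is therefore well defined and is a contraction. Its fixed point is the required solution on $[0,\tau]$.
\end{proof}

\end{document}
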